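# The Optimal Order of Prediction-Correction Methods for Inequality-Constrained Time-Varying Convex Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under linear equality constraints, prediction-correction methods track the optimizer of a smoothly varying strongly convex program with an error of order $h^2$, where $h$ is the sampling period. Under inequality constraints the optimizer has kinks, and the available guarantees for a fixed number of iterations per sample fall back to order $h$. We determine the true order. For linearly independent inequalities, the best dimension-free root-mean-square tracking error is $\Theta(h^s)$, with
$$s=1+\frac2\pi\arctan\frac1{\sqrt\kappa},$$
where $\kappa$ is the condition number of the dual problem. A dual prediction-correction method attains this order with one dual ascent step per sample, however often the active set changes. No first-order method, deterministic or randomized, has a better order, even on quadratic programs with infinitely smooth data. Without the independence assumption, the optimal order is $h$. The proofs rest on a sharp fractional implicit function theorem.

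## I. Introduction

Real-time control, signal processing and network operation often require following the solution of an optimization problem whose data keep changing [2]. We study programs of the form
$$x^*(t):=\operatorname*{argmin}_{x\in\mathbb R^n} f(x;t),\quad\text{subject to: } A_Ex=b_E,\quad A_Ix\le b_I, \tag{1}$$
where $f$ is smooth and strongly convex. The problem is sampled at times $t_k=kh$, and a fixed number $C$ of first-order computations is allowed per sample. A method outputs a trajectory $\hat x(t)$. We measure its error over a horizon $T$, both at the samples and at all times:
$$\mathrm{Err}_{\rm s}^2:=\frac hT\sum_{0\le t_k<T}\|\hat x(t_k)-x^*(t_k)\|^2,\qquad \mathrm{Err}^2:=\frac1T\int_0^T\|\hat x(t)-x^*(t)\|^2dt. \tag{2}$$

For equality constraints, Simonetto [1] showed that prediction in the dual space improves the $O(h)$ error of correction-only methods to $O(h^2)$, once the prediction is accurate enough. Higher orders are available when $x^*$ has more derivatives [10].

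Inequalities destroy this smoothness. Perturbation theory gives Lipschitz continuity of $x^*$ [3], but $\dot x^*$ can jump when the active set changes, and there can be exponentially many changes [4], [5]. The methods of [6], [7] reach order two or more at the samples by solving linearized variational inequalities exactly. The bounds for first-order methods in [8], [9] contain a term proportional to $h$, which disappears only when the number of iterations per sample tends to infinity. Limited budgets are also studied in [11], and [12] gives lower bounds for unconstrained problems with merely bounded drift. To our knowledge, it has been open whether prediction can improve the order $h$ for (1) at a fixed cost per sample, with constants that do not depend on the dimension or on the number of kinks.

We settle this question. Let $\kappa_f$ and $\kappa_A$ be the condition numbers of the cost and of the constraint matrix, and define
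$$\kappa:=\kappa_f\kappa_A^2,\qquad \theta:=\frac2\pi\arctan\frac1{\sqrt\kappa},\qquad s:=1+\theta. \tag{3}$$

First, we prove that the velocity of the primal-dual optimizer is Hölder continuous in mean square, with exponent $\theta$ and a dimension-free constant (Theorem 1). Strict complementarity is not needed.

Second, we give a dual prediction-correction method for which both errors in (2) are $O(h^s)$, for every $C\ge1$ (Theorem 2).

Third, we prove a matching lower bound for all first-order methods (Theorem 3). Conditioning therefore determines the *order* of the error. For example, $s\to3/2$ as $\kappa\to1$, $s=4/3$ for $\kappa=3$, and $s\approx1.06$ for $\kappa=100$.

**Organization.** Section II states the assumptions on the constraints, and Section III recalls dual ascent. Section IV presents the algorithm and Section V its analysis. Section VI contains the lower bounds, and Section VII concludes. The main proofs are in the appendices.

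**Notation.** Norms are Euclidean or induced, and $\hat v(\xi)=\int v(t)e^{-i\xi t}dt$ in Fourier integrals. For a curve $v$ with $\dot v\in L^2(\mathbb R)$, let $\omega_v(\eta):=\|\dot v(\cdot+\eta)-\dot v\|_{L^2}$. For $s=1+\theta\in(1,3/2)$, let
$$[v]_s^2:=\frac1{2\pi}\int|\xi|^{2\theta}\|\widehat{\dot v}(\xi)\|^2d\xi=c(\theta)\int_0^\infty\omega_v(\eta)^2\,\eta^{-1-2\theta}d\eta, \tag{4}$$
where the equality follows from Plancherel's theorem. The Sobolev space $H^s$ consists of the $v\in H^1(\mathbb R)$ with $[v]_s<\infty$. The letter $K$ denotes a constant that may increase from line to line. It depends only on the parameters $m,L,\sigma_{\min},\sigma_{\max},C_0,\dots,C_3$ introduced below, and never on the dimensions, $h$, $T$ or $C$.

## II. Assumptions for the constraints

Let $A$ and $b$ stack the equality and inequality data, and let $V:=\operatorname{im}(A)$.

**Assumption 1.** We have $b\in V$, and every vector in $\operatorname{null}(A^\top)$ vanishes on the inequality indices. The positive singular values of $A$ lie in $[\sigma_{\min},\sigma_{\max}]$. We set $\kappa_A:=\sigma_{\max}/\sigma_{\min}$.

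Thus no inequality row is a combination of the other rows, while the equalities may be redundant, as in [1]. Equivalently, $V$ contains the coordinate vectors of the inequality indices. Any map that changes only those coordinates therefore preserves $V$. We use two such maps: $\Pi$ takes their positive parts, and $\mathcal A$ takes their absolute values.

## III. Time-invariant and correction-only dual ascent

**Assumption 2.** The gradient $\nabla_xf$ is twice continuously differentiable on $\mathbb R^n\times\mathbb R$, and $mI\preceq\nabla_{xx}f\preceq LI$ with $0<m<L$. We set $\kappa_f:=L/m$.

In particular $\kappa>1$, so $0<\theta<1/2$. For $\lambda\in V$, define the Lagrangian minimizer and its slack,
$$x(\lambda;t):=\operatorname*{argmin}_x\{f(x;t)+\lambda^\top Ax\},\qquad y(\lambda;t):=b-Ax(\lambda;t).$$
A step of projected dual ascent is
$$\lambda^+=\Pi\big(\lambda-\alpha\,y(\lambda;t)\big). \tag{5}$$
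The following facts are standard; compare [1, Proposition 1 and Theorem 1].

**Proposition 1.** *Under Assumptions 1 and 2, problem (1) has a unique multiplier $\lambda^*(t)\in V$. For $0<\alpha<2m/\sigma_{\max}^2$ and $\lambda\in V$,*
$$\|\lambda^+-\lambda^*(t)\|\le\varrho\|\lambda-\lambda^*(t)\|,\qquad \|x(\lambda;t)-x^*(t)\|\le\frac{\sigma_{\max}}m\|\lambda-\lambda^*(t)\|,$$
*where $\varrho:=\max\{|1-\alpha\sigma_{\max}^2/m|,\,|1-\alpha\sigma_{\min}^2/L|\}<1$.*

*Proof.* The constraints are linear and feasible, so a multiplier exists. Projecting it on $V$ changes neither $A^\top\lambda$ nor its inequality coordinates. Uniqueness holds because $A^\top$ is injective on $V$.

On $V$, the Jacobian $\partial_\lambda y=A(\nabla_{xx}f)^{-1}A^\top$ is symmetric, with eigenvalues in $[\sigma_{\min}^2/L,\sigma_{\max}^2/m]$. Since $\Pi$ is nonexpansive and (5) fixes $\lambda^*(t)$, the first bound follows. The second follows from strong convexity. ∎

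Running (5) once per sample gives the correction-only method. Its error is $O(h)$ whenever $\lambda^*$ is Lipschitz.

## IV. Prediction-correction methodology

### A. Prediction step

We keep an estimate $v_k$ of the displacement of the multiplier over one period. Given the predicted and corrected multipliers $\hat\lambda_k$ and $\lambda_k$, we set
$$v_{k+1}=v_k+\beta(\lambda_k-\hat\lambda_k),\qquad \hat\lambda_{k+1}=\lambda_k+v_{k+1}. \tag{6}$$
This is Holt's trend predictor [20]. For $\beta=1$ it is linear extrapolation. A smaller $\beta$ makes it stable with a single correction step.

### B. Correction step

When $f(\cdot;t_k)$ becomes available, we apply (5) $C$ times, starting from $\hat\lambda_k$. The result is $\lambda_k$, and the last Lagrangian minimizer computed is $x_k$.

### C. Complete algorithm

**Algorithm 1.** Choose $\hat\lambda_0\in V$, set $v_0=0$, and for $k=0,1,2,\dots$:

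1. Compute $(x_k,\lambda_k)$ by the correction step.
2. Output $\hat x(t)=x_k+\frac{t-t_k}h(x_k-x_{k-1})$ for $t\in[t_k,t_{k+1})$, with $x_{-1}:=x_0$.
3. Compute $\hat\lambda_{k+1}$ by (6).

The prediction uses no Hessians, time derivatives or active-set information.

## V. Convergence analysis

We impose the same derivative bounds as [1].

**Assumption 3.** For positive constants $C_0,\dots,C_3$ and all $(x,t)$,
$$\|\nabla_{tx}f\|\le C_0,\quad\|\nabla_{xxx}f\|\le C_1,\quad\|\nabla_{xtx}f\|\le C_2,\quad\|\nabla_{ttx}f\|\le C_3.$$

The optimality conditions of (1) can be written as a fixed-point equation that composes a smooth contraction with $\mathcal A$. The contraction reduces the seminorm (4), while $\mathcal A$ creates kinks and increases it. The next result bounds this increase.

**Proposition 2 (Sharp truncation inequality).** *Let $s=1+\theta$ be any number in $(1,3/2)$. If $v:\mathbb R\to\mathbb R$ is a constant plus a function in $H^s$, then*
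$$[\,|v|\,]_s\le N_s[v]_s,\qquad N_s:=\tan\Big(\frac\pi4+\frac{\pi\theta}2\Big).$$

*Proof.* See Appendix A. ∎

That some finite constant exists is due to Bourdaud and Meyer [13] and Oswald [14]; see also [15], [16]. Our argument needs its exact value. For the exponent (3),
$$N_s=\frac{\sqrt\kappa+1}{\sqrt\kappa-1}, \tag{7}$$
which is the reciprocal of the contraction factor. The balance is in the spirit of Meyers' estimate for elliptic equations [19]. To reach the critical exponent itself, we use Tartar's idea of nonlinear interpolation [18].

**Theorem 1 (Fractional implicit function theorem).** *Under Assumptions 1–3, the trajectory $z^*=(x^*,\lambda^*)$ is $K$-Lipschitz. With $\theta$ as in (3), for all $t_0\in\mathbb R$ and $0<\eta\le2$,*
$$\int_{t_0}^{t_0+1}\|\dot z^*(t+\eta)-\dot z^*(t)\|^2dt\le K\eta^{2\theta}. \tag{8}$$

*Proof.* See Appendix B. ∎

The average in (8) is necessary, because $\dot z^*$ can be discontinuous.

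**Theorem 2 (Convergence of Algorithm 1).** *Let Assumptions 1–3 hold. Choose $\alpha$ as in Proposition 1, and $\beta\in(0,1]$ such that $\gamma_1:=(1+2\beta)\varrho^C<1$. For all $h\le1\le T$,*
$$\max\Big\{\mathrm{Err},\ \frac{\mathrm{Err}_{\rm s}}{\varrho^{C-1}}\Big\}\le\frac K{\beta(1-\gamma_1)}\Big(h^s+\sqrt{h/T}\;\|\hat\lambda_0-\lambda^*(0)\|\Big).$$

*Proof.* See Appendix C. ∎

The choice $\alpha=m/\sigma_{\max}^2$, $\beta=1/(2\kappa)$ gives $\gamma_1\le1-\kappa^{-2}$ for every $C\ge1$.

For the primal trajectory, independence is needed only among the nearly active constraints.

**Corollary 1.** *Let (1) be feasible, let Assumptions 2 and 3 hold, and fix $d_0>0$. Suppose that, for every $t$, Assumption 1 holds for the equalities together with the inequalities whose hyperplanes lie within distance $d_0$ of $x^*(t)$. Then (8) holds for $x^*$, with $K$ depending also on $d_0$. The predictor (6), applied to $x$ with projected gradient corrections, attains the order $h^s$.*

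*Proof.* Drop the other inequalities at time $t_0$. The relaxed problem has the same optimizer at $t_0$, and its optimizer is $(C_0/m)$-Lipschitz by strong convexity. That optimizer therefore stays feasible, and equal to $x^*(t)$, for $|t-t_0|\le md_0/C_0$.

Applying Theorem 1 on such windows gives (8) for $\eta\le md_0/(2C_0)$. For larger $\eta$, use $\|\dot x^*\|\le C_0/m$. Finally, Appendix C uses only (8), Lipschitz continuity and the contraction of the corrector. ∎

This covers boxes with sides longer than $2d_0$, for which $\kappa=\kappa_f$.

## VI. Lower bounds

A *first-order method* knows $A$, $b$ and $z^*(0)$. It may be randomized and may compute without limit, but it accesses $f$ only through calls. In a call it chooses a vector $u$ and a time $t$, past or future. It then receives either the value and gradient of $f(\cdot;t)$ at $u$, or the minimizer of $f(x;t)+u^\top x$. It may output $\hat x(\cdot)$ after making all its calls.

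**Theorem 3 (Lower bound).** *Fix any values of the parameters in Assumptions 1–3. There is $K$ such that the following holds for all $h\le1/K$ and all integers $T,C\ge1$. For every first-order method making at most $C\lceil T/h\rceil$ calls, some instance of (1) satisfying these assumptions has*
$$(\mathbb E\,\mathrm{Err}_{\rm s}^2)^{1/2}\ge K^{-C}h^s.$$
*The same statement holds for $\mathrm{Err}$.*

*Proof.* See Appendix D. ∎

The hard instances are quadratic, with a constant Hessian and a dimension that grows with $T$, $C$ and $1/h$. Each time derivative of their linear term is bounded independently of $h$ and $T$, so more smoothness does not help. The bound persists if the linear term is disclosed and products with the Hessian or its inverse are allowed as calls. In particular, an $O(h^2)$ error at the samples requires $C=\Omega(\log(1/h))$.

**Corollary 2 (Optimal order).** *For each fixed $C\ge1$, the minimax value of either error in (2), over first-order methods and instances of all dimensions, is $\Theta(h^s)$ as $h\to0$, uniformly in integer $T\ge1$. Achieving $\mathrm{Err}\le\epsilon$ takes $\Theta(\epsilon^{-1/s})$ calls per unit time.*

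*Proof.* Combine Theorems 2 and 3. For the last claim, take $C=1$. ∎

Redundant equalities are harmless, but the independence of the inequalities cannot be dropped.

**Proposition 3.** *If Assumption 1 is replaced by feasibility and the bounds on the positive singular values, then Theorem 3 holds with $h$ in place of $h^s$, even when $\kappa_A=1$.*

*Proof.* See Appendix E. ∎

On that larger class, the correction-only projected gradient method already has the optimal order.

## VII. Conclusions

Prediction remains useful under active-set changes. At a fixed cost per sample, the optimal dimension-free order of the root-mean-square error is $1+\frac2\pi\arctan\kappa^{-1/2}$ for independent inequalities, and $1$ for general polyhedra. Improving the conditioning of a problem thus improves the order at which it can be tracked. We have not determined the optimal constants, or the optimal order for the maximum of the error over time.

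## Appendix A. Proof of Proposition 2

Write $\langle u,v\rangle_s:=\frac1{2\pi}\int|\xi|^{2s}\hat u(\xi)\hat v(-\xi)d\xi$. Let $u,v$ be compactly supported, and either smooth or continuous and piecewise linear. Then this expression is analytic for $-1/2<\operatorname{Re}s<3/2$. For $-1/2<s<0$, the Fourier transform of the Riesz kernel gives
$$\langle u,v\rangle_s=c_s\iint\frac{u(t)v(r)}{|t-r|^{1+2s}}\,dt\,dr,\qquad c_s:=-\frac{\Gamma(1+2s)\sin\pi s}\pi. \tag{9}$$
For disjoint supports, (9) extends analytically to $1<s<3/2$; see also [15, Theorem 2]. In that range, $c_s=\Gamma(1+2s)\sin(\pi\theta)/\pi$.

**Step 1: a Hardy inequality.** We claim that for real $u$ as above, supported in $[a,b]$, and $1<s<3/2$,
$$[u]_s^2\ge\frac{\Gamma(s+\frac12)^2}\pi\int_a^bu(t)^2\Big(\frac1{t-a}+\frac1{b-t}\Big)^{2s}dt. \tag{10}$$
We reduce it to the half-line by a Möbius map, as Loss and Sloane [22] do for orders below one. By mollifying on a slightly larger interval, Fatou's lemma and scaling, it suffices to treat $u\in C_c^\infty(0,1)$.

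Put $U(r):=(1+r)^{2s-1}u(r/(1+r))$ for $r>0$, and $U:=0$ elsewhere. For $-1/2<s<0$, the substitution $t=r/(1+r)$ in both variables of (9) gives $\langle u,u\rangle_s=\langle U,U\rangle_s$. Both sides are analytic in $s$, so the identity holds for $1<s<3/2$.

Let $I^sg(r):=\Gamma(s)^{-1}\int_0^r(r-t)^{s-1}g(t)dt$. Hardy's inequality [21, Theorem 329] states that
$$\|r^{-s}I^sg\|_{L^2(0,\infty)}\le\frac{\sqrt\pi}{\Gamma(s+\frac12)}\|g\|_{L^2(0,\infty)}.$$
Take $g=I^{2-s}U''$. Then $I^sg=U$ and $\hat g=(i\xi)^s\hat U$, so $\|g\|_{L^2}=[U]_s=[u]_s$. Since $\int_0^\infty U^2r^{-2s}dr=\int_0^1u^2\,(t(1-t))^{-2s}dt$, we obtain (10).

**Step 2: piecewise linear functions.** Let $v$ be continuous, piecewise linear and compactly supported. Write $v=\sum_jv_j$, where $v_j$ is the restriction of $v$ to a component $(a_j,b_j)$ of $\{v\ne0\}$. On that component, put
$$p(t):=\frac1{t-a_j},\qquad q(t):=\frac1{b_j-t},\qquad \phi:=(p+q)^{1/2-s}.$$
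For $i\ne j$,
$$|\langle v_i,v_j\rangle_s|\le c_s\iint\frac{|v_i(t)||v_j(r)|}{|t-r|^{1+2s}}\,dt\,dr.$$
If the supports touch, this follows by translating them apart, using (9), and passing to the limit.

Now use $2|v_i(t)v_j(r)|\le v_i(t)^2\phi(r)/\phi(t)+v_j(r)^2\phi(t)/\phi(r)$. By symmetry,
$$\sum_{i\ne j}|\langle v_i,v_j\rangle_s|\le c_s\sum_i\int_{a_i}^{b_i}\frac{v_i(t)^2}{\phi(t)}\sum_{j\ne i}\int_{a_j}^{b_j}\frac{\phi(r)\,dr}{|t-r|^{1+2s}}\,dt.$$
In the inner sum, $\phi(r)\le\operatorname{dist}(r,[a_i,b_i])^{s-1/2}$. Integrating over both half-lines outside $[a_i,b_i]$ bounds that sum by $B(p^{s+1/2}+q^{s+1/2})\le B(p+q)^{s+1/2}$, where
$$B:=\int_0^\infty\frac{r^{s-1/2}\,dr}{(1+r)^{1+2s}}=\frac{\Gamma(s+\frac12)^2}{\Gamma(1+2s)}.$$
Since $c_sB=\sin(\pi\theta)\,\Gamma(s+\frac12)^2/\pi$, inequality (10) yields
$$\sum_{i\ne j}|\langle v_i,v_j\rangle_s|\le\sin(\pi\theta)\sum_i[v_i]_s^2.$$
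Both $v$ and $|v|$ are sums of the $v_i$ with signs. Hence
$$[\,|v|\,]_s^2\le(1+\sin\pi\theta)\sum_i[v_i]_s^2\le\frac{1+\sin\pi\theta}{1-\sin\pi\theta}\,[v]_s^2=N_s^2[v]_s^2.$$

**Step 3: approximation.** A general $v$ is the limit in $L^2_{\rm loc}$ of functions $u_k$ as in Step 2, with $\|\dot u_k-\dot v\|_{L^2}+[u_k-v]_s\to0$. This follows from three facts.

- $C_c^\infty$ is dense in $H^s$.
- A constant can be cut off smoothly at scale $R$, at a cost $O(R^{-1/2})$ in these seminorms.
- The error $e$ of linear interpolation of a $C_c^\infty$ function on a mesh $1/k$ has $\|\dot e\|_\infty=O(1/k)$, and $\dot e$ has total variation $O(1)$. So $\omega_e(\eta)^2=O(\min\{\eta,1\}/k)$, and $[e]_s\to0$ by (4).

The derivatives of $|u_k|$ are bounded in $L^2$, so they converge weakly to the derivative of $|v|$. Weak lower semicontinuity of (4) completes the proof. ∎

## Appendix B. Proof of Theorem 1

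### A. A fixed-point equation

Call a map *regular* if its Jacobian is bounded by $K$ and is $K$-Lipschitz. Compositions of regular maps are regular.

Suppose $G(u,p)$ is regular and $\partial_uG$ is symmetric with $\partial_uG\succeq I/K$. Then the zero $u(p)$ of $G(\cdot,p)$ is regular. Indeed, its Jacobian $-(\partial_uG)^{-1}\partial_pG$ is bounded, so $u$ is Lipschitz, and so this Jacobian is Lipschitz too.

By this fact, $x(\lambda;t)$ and $y(\lambda;t)$ are regular. Let
$$\gamma:=\frac{\sqrt{mL}}{\sigma_{\min}\sigma_{\max}},$$
so that $H:=\gamma\,\partial_\lambda y$ has eigenvalues in $[\kappa^{-1/2},\kappa^{1/2}]$ on $V$. For $w\in V$, let $J(w,t)\in V$ solve $\lambda+\gamma y(\lambda;t)=w$. The same fact shows that $J$ is regular. So is the Peaceman–Rachford reflection [17], $R(w,t):=2J(w,t)-w$. By (7),
$$\|\partial_wR\|=\|(I-H)(I+H)^{-1}\|\le1/N_s.$$

Let $y^*:=b-Ax^*$ and $w^*:=\lambda^*+\gamma y^*$. Then $J(w^*,t)=\lambda^*$ and $R(w^*,t)=\lambda^*-\gamma y^*$. On the equality indices, $y^*$ vanishes. On the inequality indices, $\lambda^*$ and $y^*$ are nonnegative and complementary. Therefore
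$$w^*(t)=\mathcal AR(w^*(t),t). \tag{11}$$
As $\mathcal A$ is nonexpansive,
$$\|w^*(t)-w^*(t')\|\le N_s^{-1}\|w^*(t)-w^*(t')\|+K|t-t'|.$$
Thus $w^*$ is $K$-Lipschitz. So is $z^*$, which is a regular function of $(w^*,t)$.

### B. Effect of one iteration

Fix $\psi_0\in C_c^\infty(\mathbb R)$ with $\psi_0(t)=t$ on $[0,3]$. Put
$$\psi(t):=t_0+\psi_0(t-t_0),\qquad w:=w^*\circ\psi,\qquad \bar w:=w^*(t_0).$$
Call $v:\mathbb R\to V$ *admissible* if $v-\bar w\in H^1$ and $\|\dot v\|_{L^2}+\|\dot v\|_{L^\infty}\le K$. The curve $w$ is admissible.

Let $v$ be admissible, and let $G$ be regular with $\|\partial_wG\|\le g$. The derivative of $G(v,\psi)$ is $M\dot v+r$, where $M=\partial_wG(v,\psi)$ and $r=\partial_tG(v,\psi)\dot\psi$. Both $M$ and $r$ are bounded by $K$ and $K$-Lipschitz, and $r$ is supported in an interval of fixed length. Taking differences gives
$$\omega_{G(v,\psi)}(\eta)\le g\,\omega_v(\eta)+K\min\{\eta,1\}. \tag{12}$$

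Take $G=R$ and square. Since $\omega_v\le K$,
$$\omega_{R(v,\psi)}(\eta)^2\le N_s^{-2}\omega_v(\eta)^2+K\min\{\eta,1\}.$$
The last term is integrable in (4), because $0<\theta<1/2$. Hence $[R(v,\psi)]_s^2\le N_s^{-2}[v]_s^2+K$. Moreover, $R(v,\psi)-R(\bar w,t_0)\in H^1$.

Define $\Phi v:=\mathcal AR(v,\psi)$, so that $\Phi w=w$ by (11). Applying Proposition 2 to each inequality coordinate, we obtain for every admissible $v\in\bar w+H^s$
$$[\Phi v]_s^2\le[v]_s^2+K,\qquad \|\Phi v-w\|_{L^2}\le N_s^{-1}\|v-w\|_{L^2}. \tag{13}$$

### C. Interpolation

Let $d\mu:=\frac1{2\pi}\|\widehat{w-\bar w}(\xi)\|^2d\xi$ and $X:=|\xi|^{2s}$. For $\tau>0$, minimizing frequency by frequency gives
$$F(\tau):=\min_{v\in\bar w+H^s}\big\{[v]_s^2+\tau\|v-w\|_{L^2}^2\big\}=\int\frac{\tau X}{\tau+X}\,d\mu<\infty.$$
The minimizer is $v_\tau=\varphi_\tau*w$, with $\hat\varphi_\tau=\tau/(\tau+X)$. Since $\hat\varphi_1\in H^1$, we have $\varphi_1\in L^1$. By scaling, $\|\varphi_\tau\|_{L^1}$ does not depend on $\tau$. So $v_\tau$ is admissible, uniformly in $\tau$.

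Use $\Phi v_\tau$ as a competitor for $F(N_s^2\tau)$. By (13), $F(N_s^2\tau)\le F(\tau)+K$, that is,
$$\int\frac{(N_s^2-1)\,\tau X^2}{(\tau+X)(N_s^2\tau+X)}\,d\mu\le K.$$
The integrand is nonnegative, and it is at least $\tau/K$ where $X\ge\tau$. Therefore $\mu\{|\xi|\ge r\}\le Kr^{-2s}$ for all $r>0$. Summing over dyadic shells,
$$\omega_w(\eta)^2=\int|e^{i\xi\eta}-1|^2\xi^2\,d\mu\le K\sum_{j\in\mathbb Z}\min\{4^j\eta^2,1\}\,4^{-\theta j}\le K\eta^{2\theta}.$$

Finally, $z^*\circ\psi$ is a regular function of $(w,\psi)$, so (12) gives $\omega_{z^*\circ\psi}(\eta)\le K\eta^\theta$. Since $\psi(t)=t$ on $[t_0,t_0+3]$, (8) follows. ∎

## Appendix C. Proof of Theorem 2

**Prediction error.** Write $z_k^*:=z^*(t_k)$. For $t\in[t_k,t_{k+1}]$,
$$z^*(t)-z_k^*-\frac{t-t_k}h(z_k^*-z_{k-1}^*)=\frac1h\int_{t_k}^t\int_{t_{k-1}}^{t_k}\big(\dot z^*(r')-\dot z^*(r)\big)\,dr\,dr'.$$
By the Cauchy–Schwarz inequality, the norm of this vector is at most $D_k$, where
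$$D_k^2:=\int_0^{2h}\int_{t_{k-1}}^{t_k}\|\dot z^*(r+\eta)-\dot z^*(r)\|^2\,dr\,d\eta.$$
Theorem 1 gives
$$\frac hT\sum_{0\le t_k<T}D_k^2\le Kh^{2s}. \tag{14}$$
In particular, $d_k:=\lambda_{k+1}^*-2\lambda_k^*+\lambda_{k-1}^*$ satisfies $\|d_k\|\le D_k$.

**Correction error.** Let
$$e_k:=\hat\lambda_k-\lambda_k^*,\qquad u_k:=\lambda_k-\lambda_k^*,\qquad a_k:=v_k-(\lambda_k^*-\lambda_{k-1}^*).$$
Proposition 1 gives, for $k\ge0$,
$$\|u_k\|\le\varrho^C\|e_k\|,\qquad \|x_k-x_k^*\|\le\frac{\sigma_{\max}}m\varrho^{C-1}\|e_k\|. \tag{15}$$

**Global error.** Set $u_{-1}:=e_0-a_0$. By (6), for $k\ge0$,
$$e_k=u_{k-1}+a_k,\qquad a_{k+1}=a_k+\beta(u_k-e_k)-d_k.$$
With $g_k:=a_k-\beta u_{k-1}$, these equations become
$$e_k=g_k+(1+\beta)u_{k-1},\qquad g_{k+1}=(1-\beta)g_k-\beta^2u_{k-1}-d_k.$$
Let $\|\cdot\|_2$ be the $\ell^2$ norm over $0\le t_k<T$. Young's convolution inequality gives
$$\|g\|_2\le\beta\|u_{\cdot-1}\|_2+(\|g_0\|+\|d\|_2)/\beta.$$
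Also $\|u_{\cdot-1}\|_2\le\|u_{-1}\|+\varrho^C\|e\|_2$, and $\|g_0\|+\|u_{-1}\|\le K(\|e_0\|+h)$. Hence
$$(1-\gamma_1)\|e\|_2\le\frac K\beta\big(\|e_0\|+h+\|d\|_2\big).$$
Together with (14), (15) and $h^{3/2}\le h^s$, this bounds $\mathrm{Err}_{\rm s}$.

For $k\ge1$ and $t\in[t_k,t_{k+1})$,
$$\|\hat x(t)-x^*(t)\|\le2\|x_k-x_k^*\|+\|x_{k-1}-x_{k-1}^*\|+D_k.$$
For $k=0$, the error is at most $\|x_0-x_0^*\|+Kh$. Squaring and integrating bounds $\mathrm{Err}$. ∎

## Appendix D. Proof of Theorem 3

We first construct a quadratic program whose optimizer stays at a mean distance of order $h^s$ from every subspace of dimension about $T/(4h)$. We then attach a hidden orthogonal matrix, which makes each new direction cost many calls.

### A. A travelling wave

Let $\nu:=s-1/2\in(1/2,1)$ and $\vartheta:=\pi\theta/2$, so that $\tan\vartheta=\kappa^{-1/2}$. Let $g(\tau):=4|\sin\frac\tau2|^\nu|\cos\frac\tau2|^{2-\nu}$. Define continuous $2\pi$-periodic complex functions by
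$$(\Lambda,Y):=(ig,\,g)\ \text{ on }[0,\pi],\qquad (\Lambda,Y):=(g,\,ig)\ \text{ on }[-\pi,0].$$
As vectors of $\mathbb R^2$, $\Lambda(\tau)$ and $Y(\tau)$ are nonnegative and complementary. Also $\Lambda=i\overline Y$. Profiles of this Riemann–Hilbert type are classical, and similar arctangent exponents occur in obstacle problems with drift [23].

For $z=e^{i\tau}$ and principal branches,
$$F:=Y\cos\vartheta-\Lambda\sin\vartheta=e^{i\pi/4}z^{-1}(1-z)^\nu(1+z)^{2-\nu}.$$
Indeed, both sides equal $ge^{-i\vartheta}$ on $(0,\pi)$ and $ige^{i\vartheta}$ on $(-\pi,0)$.

The Fourier coefficients $F_k$ thus vanish for $k\le-2$. Those of $i\overline F=\Lambda\cos\vartheta-Y\sin\vartheta$ vanish for $k\ge2$. Therefore
$$Y_k=\sqrt\kappa\,\Lambda_k\quad(k\ge2),\qquad Y_k=\Lambda_k/\sqrt\kappa\quad(k\le-2). \tag{16}$$

By singularity analysis [24, Theorem VI.5], the $k$th Taylor coefficient of $(1-z)^\nu(1+z)^{2-\nu}$ is asymptotic to $2^{2-\nu}k^{-1-\nu}/\Gamma(-\nu)$. The singularity at $-1$ contributes only $O(k^{\nu-3})$. Since $Y\cos2\vartheta=F\cos\vartheta+i\overline F\sin\vartheta$ and $\cos2\vartheta>0$,
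$$|Y_k|+|\Lambda_k|\le K|k|^{-1-\nu}\quad(k\ne0),\qquad |Y_k|\ge k^{-1-\nu}/K\quad(k\ge K). \tag{17}$$

### B. A quadratic program

Let $M:=\lfloor1/(2h)\rfloor\ge1/(4h)$, and let $N>4M$ be a large odd integer. We work in $\mathbb C^N\cong\mathbb R^{2N}$, with the Fourier vectors $\phi_k:=N^{-1/2}(e^{2\pi ikj/N})_j$. For $U\in\{\Lambda,Y\}$, write
$$U[\tau]:=N^{-1/2}\big(U(2\pi j/N-\tau)\big)_j=\sum_{k\in\mathbb Z}U_ke^{-ik\tau}\phi_k.$$
Let $A_0$ and $Q_0$ be diagonal in the basis $\{\phi_k\}_{|k|<N/2}$. Their eigenvalues are $\sigma_{\max}$ and $m$ for $k\ge0$, and $\sigma_{\min}$ and $L$ for $k<0$. As real matrices, both are symmetric. With $\gamma$ as in Appendix B, put
$$x_0(\tau):=-\gamma^{-1}A_0^{-1}Y[\tau].$$
Then $A_0x_0\le0$ and $\Lambda[\tau]\ge0$, and these two vectors are complementary.

Expand $Q_0x_0(\tau)+A_0\Lambda[\tau]$ in frequencies. The terms with $2\le|k|<N/2$ cancel by (16), since $\sqrt\kappa/\gamma=\sigma_{\max}^2/m$ and $1/(\gamma\sqrt\kappa)=\sigma_{\min}^2/L$. By (17),
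$$Q_0x_0(\tau)+A_0\Lambda[\tau]=c_0(\tau)+r_0(\tau),\qquad \|r_0\|\le KN^{-\nu}, \tag{18}$$
where $c_0$ is a trigonometric polynomial of degree one with coefficients bounded by $K$.

Let $P_0$ project on the complex span of $\{\phi_k\}_{M\le k<2M}$. Then $Q_0P_0=mP_0$, and
$$P_0x_0(\tau)=-\frac1{\gamma\sigma_{\max}}\sum_{k=M}^{2M-1}Y_ke^{-ik\tau}\phi_k+O(N^{-\nu}). \tag{19}$$

Now take $T$ copies, indexed by $j=0,\dots,T-1$. Let $Q$, $A_I$ and $P$ be the corresponding block-diagonal matrices, and let $b_I=0$. Let $\Omega:=2\pi/(Mh)\le8\pi$. Fix $\chi\in C_c^\infty(0,1)$ with $\chi=1$ on $[1/4,3/4]$, and let the $j$th block of $c(t)$ be $\chi(t-j)c_0(\Omega t)$.

We have $\|\dot c\|,\|\ddot c\|\le K$. Multiplying $c$ and $b$ by a small constant enforces Assumption 3 and scales all optimizers below by that constant. We omit this factor.

Fix an offset $\eta\in[0,h)$. Let $\mathcal T$ consist of $M$ consecutive points of $\eta+h\mathbb Z$ in each interval $[j+1/4,j+3/4]$. For $t$ in that interval, let $x^\circ(t)$ have $j$th block $x_0(\Omega t)$ and all other blocks zero.

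Put $D:=h^s$. There is a constant $K_1\le K$ such that, for any $\varepsilon>0$ and all sufficiently large $N$, the following hold for every offset.

**(P1)** For $t\in\mathcal T$, $x^\circ(t)$ minimizes $\frac12x^\top Qx-(c(t)+r(t))^\top x$ subject to $A_Ix\le b_I$, where $\|r(t)\|\le\varepsilon D$. Also $\|Px^\circ(t)\|\le K_1D$.

**(P2)** Every real subspace $\mathcal S\subset\operatorname{im}P$ of dimension at most $TM/2$ satisfies
$$\frac1{TM}\sum_{t\in\mathcal T}\operatorname{dist}(Px^\circ(t),\mathcal S)^2\ge\frac{D^2}{K_1^2}.$$

Property (P1) follows from (17)–(19) and $2\nu+1=2s$.

For (P2), let $\Pi_{\mathcal S}$ project on the complex span of $\mathcal S$, and first ignore the remainder in (19). The $M$ exponentials in (19) are orthogonal over $M$ consecutive samples. Writing $\phi_{j,k}$ for $\phi_k$ in block $j$, the mean squared distance is at least
$$\frac1{T(\gamma\sigma_{\max})^2}\sum_{j=0}^{T-1}\sum_{k=M}^{2M-1}|Y_k|^2\|(I-\Pi_{\mathcal S})\phi_{j,k}\|^2\ge\frac{M^{-2-2\nu}}{KT}\cdot\frac{TM}2=\frac{M^{-2s}}{2K}.$$
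The remainder is negligible for large $N$.

### C. The hard instances

Regard $E:=\operatorname{im}P$ as a subspace of $\mathbb R^d$, with $d$ large. Let $W$ be a Haar-distributed orthogonal $d\times d$ matrix. Hiding an instance by a rotation goes back to Nemirovsky and Yudin [25]. Set
$$a:=\frac{L-m}{2(L+m)},\qquad \varepsilon:=\min\Big\{\frac{L-m}4,\frac m{2K_1(1+2K_1)}\Big\},\qquad \delta:=\frac\varepsilon{3L}.$$
The variables are $x$ and $z_1,z_2\in\mathbb R^d$. With $z':=(z_1-\delta Px,\,z_2)$, the cost is
$$f=\tfrac12x^\top(Q+\varepsilon P)x-c(t)^\top x+\tfrac12z'^\top H_Wz',\qquad H_W:=\frac{m+L}2\begin{pmatrix}I&-aW^\top\\-aW&I\end{pmatrix}.$$
The constraints are $A_Ix\le b_I$ and $\sigma_{\min}(z_1-z_2)/\sqrt2=0$. Assumption 1 holds, and the primal-dual optimizer at $t=0$ is zero.

On $\operatorname{null}(P)$, the Hessian equals $Q$ and is decoupled from the other variables. On those other variables, its spectrum lies in $[m+\varepsilon,L-\varepsilon]$ when $\delta$ is replaced by zero, and the coupling has norm at most $3L\delta=\varepsilon$. So Assumption 2 holds.

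Minimizing over $z_1=z_2$ leaves the cost $\frac12x^\top(Q+PBP)x-c^\top x$, where $0\preceq B\preceq(\varepsilon+L\delta^2)I\preceq2\varepsilon I$. By (P1), $x^\circ$ is its constrained minimizer once $r+PBPx^\circ$ is added to $c$. Strong convexity then gives, for every $W$ and $t\in\mathcal T$,
$$\|x^*(t)-x^\circ(t)\|\le\frac{\varepsilon(1+2K_1)D}m\le\frac D{2K_1}. \tag{20}$$
Here $x^*$ denotes the $x$-component of the optimizer. Stationarity along $z_1=z_2$ says that the residual
$$\mathcal R_W(\zeta,p):=2\zeta-p-aW^\top\zeta-aW(\zeta-p) \tag{21}$$
vanishes at $\zeta=z_1^*$, $p=\delta Px^*$.

### D. Information gained by the calls

Fix the random seed of the method, and disclose everything except $W$. The cost is separable in $(x,z')$, and $H_W^{-1}$ is a multiple of $H_{-W}$. So each call, and each product with the Hessian or its inverse, can be answered using one product with $W$ and one with $W^\top$. In total there are $q\le2C\lceil T/h\rceil\le16CTM$ products.

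Let $S$ be the subspace on which the answers so far determine $W$, and let $S':=WS$. By subtracting known parts, we may assume that each query is a unit vector, orthogonal to $S$ for a product with $W$ and orthogonal to $S'$ for a product with $W^\top$.

By invariance of the Haar measure and induction, the restriction $W:S^\perp\to S'^\perp$ is a uniformly distributed isometry, conditionally on the past. Each answer is thus uniform on the unit sphere of a subspace of dimension at least $d-q$.

Let $\mathcal K$ be the span of $E$, the earlier answers, and all queries up to and including the current one. Its dimension is at most $\dim E+2q$. By Markov's inequality and a union bound, for large $d$ the following event has probability at least $1/2$: *every answer is at distance at least $1/2$ from the current $\mathcal K$.* This event is determined by the answers. We condition on a sequence of answers for which it occurs.

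Let $\xi:=(1+\sqrt{1-a^2})/a>1$, so that $a\xi+a/\xi=2$ and $a\xi-1=\sqrt{1-a^2}$. We construct a linear map $Z:\mathbb R^d\to E$ with
$$Z|_E=I,\qquad ZWv=\xi Zv\ \ (v\in S),\qquad ZZ^\top\succeq I,\qquad \det(ZZ^\top)\le K^q. \tag{22}$$
Start from the orthogonal projector on $E$, and keep $Z=0$ on $\mathcal K^\perp$. Suppose the answer $W^{\pm1}v=g_1+g_2$ arrives, with $g_1\in\mathcal K$ and $g_2\perp\mathcal K$. Redefine $Z$ along $g_2$ by
$$Zg_2:=Z(\xi^{\pm1}v-g_1).$$
This enforces the new relation in (22) and leaves $Z$ unchanged on $\mathcal K$. It adds $(Zy)(Zy)^\top$ to $ZZ^\top$, where $y:=(\xi^{\pm1}v-g_1)/\|g_2\|$ has norm at most $2(\xi+1)$. The determinant is multiplied by
$$1+y^\top Z^\top(ZZ^\top)^{-1}Zy\le1+\|y\|^2.$$
This proves (22).

Let $\mathcal S\subset E$ be spanned by the $\lfloor TM/2\rfloor$ leading eigenvectors of $ZZ^\top$. By (22), the other eigenvalues are at most $K^{2q/(TM)}\le K^{32C}$. After increasing $K$,
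$$\operatorname{dist}(Ze,\mathcal S)\le K^C\|e\|\qquad\text{for all }e\in\mathbb R^d. \tag{23}$$

### E. The error

For $t\in\mathcal T$, let $(\hat x,\hat z_1,\hat z_2)$ be the output, and let $\Delta(t)$ be its distance from the optimizer. Write $\mathbb E'$ for the expectation given the answers. Put
$$\zeta:=\hat z_1,\qquad p:=\delta P\hat x,\qquad u:=P_{S^\perp}(\zeta-p),\qquad v:=P_{S'^\perp}\zeta,$$
where $P_X$ is the orthogonal projector on $X$. These vectors are determined by the answers. By (21), $\|\mathcal R_W(\zeta,p)\|\le K\Delta(t)$.

Split $W=W_0+W_1$, where $W_0:=WP_S$ is known. Then
$$\mathcal R_W(\zeta,p)=\mathcal R_{W_0}(\zeta,p)-a(W_1u+W_1^\top v).$$
The first two moments of the Haar measure give $\mathbb E'W_1=0$ and $\mathbb E'W_1^2=P_{S'^\perp}P_{S^\perp}/(d-\dim S)$. Also $\|W_1u\|=\|u\|$ and $\|W_1^\top v\|=\|v\|$. For $d\ge q+2$, it follows that
$$\|\mathcal R_{W_0}(\zeta,p)\|^2+\tfrac{a^2}2\big(\|u\|^2+\|v\|^2\big)\le K\,\mathbb E'\Delta(t)^2. \tag{24}$$

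By (22), $ZW_0(\zeta-p)=\xi Z(\zeta-p-u)$ and $ZW_0^\top\zeta=\xi^{-1}Z(\zeta-v)$. Apply $Z$ to $\mathcal R_{W_0}(\zeta,p)$. The terms in $Z\zeta$ cancel by the choice of $\xi$, and we are left with
$$(a\xi-1)\,p=Z\big(\mathcal R_{W_0}(\zeta,p)-a\xi u-(a/\xi)v\big).$$
Hence (23) and (24) give
$$\operatorname{dist}(P\hat x(t),\mathcal S)\le K^C\big(\mathbb E'\Delta(t)^2\big)^{1/2}.$$
On the other hand, (20) gives
$$\operatorname{dist}(Px^\circ(t),\mathcal S)\le\operatorname{dist}(P\hat x(t),\mathcal S)+\Delta(t)+\frac D{2K_1}.$$
Take root mean squares over $t\in\mathcal T$ and under $\mathbb E'$, and apply (P2):
$$\frac D{2K_1}\le K^C\Big(\frac1{TM}\sum_{t\in\mathcal T}\mathbb E'\Delta(t)^2\Big)^{1/2}.$$
The conditioning event has probability at least $1/2$, and $hM\ge1/4$. Averaging also over the seed,
$$\mathbb E\,\frac hT\sum_{t\in(\eta+h\mathbb Z)\cap[0,T)}\Delta(t)^2\ge K^{-2C}D^2. \tag{25}$$
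For $\eta=0$, the left side is $\mathbb E\,\mathrm{Err}_{\rm s}^2$. The instances do not depend on $\eta$, and the average of the left side over $\eta\in[0,h)$ is $\mathbb E\,\mathrm{Err}^2$. In either case, some $W$ attains at least the mean. ∎

*Remark.* This also shows that $N_s$ in Proposition 2 is the best constant. Suppose some $N'\in(1,N_s)$ were valid, and define $\kappa'$ by $(\sqrt{\kappa'}+1)/(\sqrt{\kappa'}-1)=N'$. Appendices B and C would give the order $h^s$ at condition number $\kappa'$. But the exponent (3) for $\kappa'$ is smaller than $s$, contradicting Theorem 3.

## Appendix E. Proof of Proposition 3

Keep $M$ and $\Omega$ as in Appendix D, and let $\tau_k:=2\pi k/M$. In $\mathbb R^2\times\mathbb R^M$, consider the convex hull of $0$ and the points
$$p_k:=(\cos\tau_k,\ \sin\tau_k,\ e_k/M),\qquad k\in\mathbb Z/M\mathbb Z,$$
where the $e_k$ are the coordinate vectors. Write this polytope as $\{A_0x\le b_0\}$, scaled so that $A_0^\top A_0\preceq\sigma_{\min}^2I$. Append the rows of $(\sigma_{\min}^2I-A_0^\top A_0)^{1/2}$, with right-hand sides so large that they are never active. All positive singular values then equal $\sigma_{\min}$.

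Let $Q_0:=mI$ and $c_0(\tau):=2m(\cos\tau,\sin\tau,0)$, and let $P_0$ project on $\mathbb R^M$. The vector $n_k:=c_0(\tau_k)/m-p_k$ satisfies $n_k^\top(0-p_k)=M^{-2}-1\le0$. For $j\ne k$,
$$n_k^\top(p_j-p_k)=\cos(\tau_j-\tau_k)-1+M^{-2}\le-7M^{-2}.$$
So $p_k$ minimizes $\frac m2\|x\|^2-c_0(\tau_k)^\top x$ over the polytope.

Form $T$ copies as in Appendix D-B. At a time $t=\eta+kh\in\mathcal T$, let the nonzero block of $x^\circ(t)$ be $p_k$. The $TM$ vectors $Px^\circ(t)$ are orthogonal and have norm $1/M$, so (P2) holds with $D=h$. Property (P1) holds for all offsets $\eta\le\varepsilon h/(16\pi m)$.

The derivation of (25) in Appendices D-C to D-E does not use the independence of the inequalities. So (25) holds with $D=h$ for these offsets. They include $\eta=0$ and make up a fixed fraction of $[0,h)$, which proves both bounds. ∎
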